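# Bounded primitives without short paths: integration operators on $H^\infty$ and a conjecture of Dales and Feinstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when bounded analytic functions have bounded primitives. For the operators $T_gf(z)=\int_0^z f\,dg$ on $H^\infty$ we characterize boundedness, compactness and weak compactness for arbitrary symbols $g$, by an exact formula involving boundary variation. We also give an explicit integral test that is necessary and sufficient up to a sharp doubly logarithmic factor. A symbol of a bounded operator has bounded quadratic variation on every radius, and the exponent $2$ is optimal. Finally, we construct a plane domain of infinite inner diameter on which every analytic function with bounded derivative is bounded. Thus the Smith–Stolyarov–Volberg theorem fails without simple connectivity. The construction also disproves the Dales–Feinstein conjecture on the completeness of $D^1(X)$.

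## 1. Introduction

Let $H^\infty$ be the space of bounded analytic functions on the unit disc $\mathbb D$, let $A$ be the disc algebra, and let $\mathbb T=\partial\mathbb D$. The operator $T_g$ is clearly bounded on $H^\infty$ if $g$ has bounded radial variation:
$$g\in\mathrm{BRV}\iff \sup_{\zeta\in\mathbb T}\int_0^1|g'(r\zeta)|\,dr<\infty .$$
The basic question is to what extent boundedness is a matter of length.

### Previous results

Anderson, Jovovic and Smith [1, Problem 4.1] asked for a function-theoretic description of the symbols of bounded operators, and proposed BRV. Contreras, Peláez, Pommerenke and Rättyä [2] expressed boundedness through the Cauchy-transform norms of the functionals $f\mapsto T_gf(z)$. They asked whether every bounded $T_g:A\to A$ is weakly compact, and whether every bounded $T_g:H^2\to H^\infty$ is compact.

Smith, Stolyarov and Volberg [10] proved the BRV conjecture for univalent $g$; see [4] for compactness in that case. Their paper also contains a counterexample for general $g$, found with Nazarov, Ivanisvili and Logunov.

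Write $d_X(z,w)$ for the infimum of the lengths of paths in $X$ from $z$ to $w$. The theorem of [10] says that, on a *simply connected* domain $\Omega$, all analytic functions with bounded derivative are bounded if and only if the inner diameter $\sup d_\Omega$ is finite. MacMahon [9] recently proved the two-point version
$$\sup\{|F(z)-F(w)|:\ |F'|\le1\}\ge c\,d_\Omega(z,w),$$
again for simply connected domains.

For general sets there is a closely related conjecture. Let $X\subset\mathbb C$ be compact and connected, with more than one point. Let $D^1(X)$ consist of the functions whose complex derivative, taken within $X$, exists and is continuous on $X$. Its norm is $\sup|F|+\sup|F'|$. Dales and Feinstein [3] conjectured that $D^1(X)$ is complete exactly when $X$ is *pointwise regular*, meaning that $d_X(z,w)\le C_z|z-w|$ for all $z,w\in X$. They proved this for several classes, including star-shaped sets and Jordan arcs. See also [7].

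### New results

We use the conformally invariant seminorm
$$N(g)=\sup\Big\{\Big|\int_z^w f\,dg\Big|:\ z,w\in\mathbb D,\ \|f\|_\infty\le1\Big\}.$$
It satisfies $\|T_g\|\le N(g)\le2\|T_g\|$ and $\|g-g(0)\|_\infty\le N(g)$. We therefore assume throughout that $g\in H^\infty$.

Let $I\subset\mathbb T$ be an open arc with distinct endpoints, and let $I'$ be the complementary open arc. For $h\in H^\infty$, let $\operatorname{Var}_I h\in[0,\infty]$ be the total variation on $I$ of the distributional derivative of its boundary function. Put
$$\ell_g(I)=\inf\{\operatorname{Var}_I g_1+\operatorname{Var}_{I'}g_2:\ g=g_1+g_2,\ g_1,g_2\in H^\infty\}.$$

**Theorem A (characterization).**

(a) $N(g)=\sup_I\ell_g(I)$. Thus $T_g$ is bounded exactly when, uniformly in $I$, $g$ is the sum of a function of bounded variation on $I$ and one of bounded variation on $I'$, both in $H^\infty$.

(b) If $T_g$ is bounded, the following are equivalent:

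1. $T_g$ is compact;
2. $T_g$ is weakly compact;
3. $T_g|_A$ is weakly compact;
4. $\ell_g(I)\to0$ uniformly as $|I|\to0$.

(c) There is $g\in A\cap\mathrm{BRV}$ for which $T_g:A\to A$ is bounded but not weakly compact.

The infimum in Theorem A can be removed at a very small cost. Let $S=\{|\operatorname{Im}s|<1\}$. For a conformal map $\varphi$ of $S$ onto $\mathbb D$, put
$$b_\varphi(x)=\int_{\mathbb R}\frac{(g\circ\varphi)'(u)}{4\cosh(\pi(x-u)/2)}\,du .$$
In strip coordinates, this is the density of the balayage of $dg$ from the geodesic $\varphi(\mathbb R)$ to the boundary.

**Theorem B (explicit test).**

(a) $\displaystyle N(g)\le2\sup_\varphi\int_{\mathbb R}|b_\varphi|\,dx$.

(b) If $N(g)\le1$, then $\displaystyle\sup_\varphi\int_{\mathbb R}\frac{|b_\varphi|}{\log\log(16+1/|b_\varphi|)}\,dx\le C$.

(c) Both estimates are sharp. Part (a) fails, with any constant, if its integrand is multiplied by a function of $|b_\varphi|$ tending to $0$ at $0$. Part (b) fails if its integrand is multiplied by one tending to $\infty$ at $0$.

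The next theorem shows how much of the BRV conjecture is true.

**Theorem C (radial variation).**

(a) For every $\zeta\in\mathbb T$ and $0\le r_0<\dots<r_n<1$,
$$\sum_j|g(r_{j+1}\zeta)-g(r_j\zeta)|^2\le CN(g)^2 .$$

(b) $\int_{\mathbb D}|g'|\,dA\le CN(g)$. In particular, if $T_g$ is bounded, then $g$ has finite variation on almost every radius.

(c) Suppose $g$ takes no value more than $p$ times in any hyperbolic disc of radius $1$. Then its radial variations are at most $C_pN(g)$. In particular, the BRV conjecture holds for all symbols of bounded valence.

(d) There is $g$ with $N(g)<\infty$ such that $\mathbb D$ has infinite diameter in the metric $|g'||dz|$, and $g$ has infinite $p$-variation on one radius for every $p<2$.

Our last theorem shows that the length criteria for general plane sets are false.

**Theorem D (plane sets).**

(a) There is a bounded domain $\Omega\subset\mathbb C$ of infinite inner diameter such that every analytic $F$ on $\Omega$ satisfies
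$$|F(z)-F(w)|\le4\sup_\Omega|F'|,\qquad z,w\in\Omega .$$

(b) There is a compact connected set $K\supsetneq\{0\}$ such that $D^1(K)$ is complete, but no rectifiable path in $K$ joins $0$ to another point. Hence the Dales–Feinstein conjecture is false.

Theorem A(a) rests on the classical duality between $H^\infty$ and $L^1/H^1$. The use of Gaussian localization and wave packets in a strip comes from [10]. The equivalence of compactness and weak compactness is known for $T_g$ on $H^1$ and BMOA [8]. The proof of Theorem D is independent of the rest of the paper. It is an iterated substitution, in the spirit of laminate constructions in the calculus of variations.

The letters $C,c$ denote positive constants, absolute unless indicated otherwise.

## 2. The norm formula

Given $I$, choose a conformal map $\varphi:S\to\mathbb D$ taking the upper edge of $S$ onto $I$. Put $G=(g\circ\varphi)'$. Cauchy's estimate gives $|G|\le\|g\|_\infty$ on $\mathbb R$. Let $\mathcal E$ be the class of functions that are analytic and $O(e^{-|s|})$ in some strip $|\operatorname{Im}s|<1+\varepsilon$.

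**Lemma 1.** If $\ell_g(I)<\lambda$, there is a complex measure $\mu$ on $\partial S$ with $\|\mu\|<\lambda$ and
$$\int_{\mathbb R}hG\,dx=\int_{\partial S}h\,d\mu,\qquad h\in\mathcal E. \tag{1}$$

*Proof.* Choose $g=g_1+g_2$ with $\operatorname{Var}_Ig_1+\operatorname{Var}_{I'}g_2<\lambda$, and put $u_j=g_j\circ\varphi$. Integration by parts, Cauchy's theorem and dominated convergence give
$$\int hu_1'\,dx=-\int h'(x+i)u_1(x+i)\,dx=\int h(x+i)\,du_1(x+i).$$
The last measure has mass $\operatorname{Var}_Ig_1$. Treat $u_2$ in the same way on the lower edge. ∎

**Proof of Theorem A(a).** Let $\|f\|_\infty\le1$ and $F=T_gf$. Since $|F'|\le|g'|$, the Littlewood–Paley identity gives $F\in H^2$. Apply (1) to $h(s)=f(\varphi(rs))e^{-\delta s^2}$ and let $r\uparrow1$. We obtain
$$\Big|\int_{\mathbb R} e^{-\delta x^2}(F\circ\varphi)'(x)\,dx\Big|\le e^\delta\ell_g(I).$$
Suppose $F$ has nontangential limits at the endpoints $\zeta_1,\zeta_2$ of $I$. Integrating by parts and letting $\delta\downarrow0$ gives
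$$|F(\zeta_1)-F(\zeta_2)|\le\ell_g(I). \tag{2}$$
Since $F$ is the Poisson integral of its boundary values, $N(g)\le\sup_I\ell_g(I)$.

For the converse assume $N(g)<\infty$, and define
$$\omega_g(\delta)=\sup\Big\{\Big|\int_z^{ze^{i\delta}}f\,dg\Big|:\ z\in\mathbb D,\ \|f\|_\infty\le1\Big\}\le N(g).$$
We prove that
$$\ell_g(I)\le\omega_g(|I|). \tag{3}$$
The dilate $g_r(z)=g(rz)$ is an average of rotations of $g$, so $\omega_{g_r}\le\omega_g$. Hence $|\int_Ifg_r'\,dz|\le\omega_g(|I|)$ when $\|f\|_\infty\le1$.

The standard duality formula [5, Chapter IV] states that
$$\sup_{\|f\|_{H^\infty}\le1}\Big|\int_{\mathbb T}f\psi\,dz\Big|=\inf_{v\in H^1}\int_{\mathbb T}|\psi-v|\,|dz|,\qquad\psi\in L^1(\mathbb T).$$
Apply it to $\psi=1_Ig_r'$. We get a function $h_r$ with $h_r'\in H^1$ and
$$\operatorname{Var}_I(g_r-h_r)+\operatorname{Var}_{I'}h_r\le\omega_g(|I|)+1-r.$$
The function $h_r$ is absolutely continuous on $\mathbb T$. Normalize it to vanish at an endpoint of $I$. Then $\|h_r\|_\infty\le N(g)+1+2\|g\|_\infty$.

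Let $h\in H^\infty$ be a weak-star limit along a sequence $r\uparrow1$. Variation on an open arc is weak-star lower semicontinuous, so the decomposition $g=(g-h)+h$ proves (3). ∎

## 3. Compactness

For $\delta>0$ put $\psi_\delta(z)=\delta/(\delta+1-z)$. With $w=1-z$ we have $|\partial_\delta\psi_\delta|\le|w|/(\delta^2+|w|^2)$. Thus, for any decreasing sequence of positive numbers $\delta_n$,
$$\sum_n|\psi_{\delta_n}-\psi_{\delta_{n+1}}|\le\pi/2\quad\text{on }\mathbb D. \tag{4}$$

**Proof of Theorem A(b).** If condition 4 holds, then (2) and the Arzelà–Ascoli theorem show that $T_g$ maps the unit ball to a relatively compact subset of $A$. The implications $1\Rightarrow2\Rightarrow3$ are trivial.

Suppose condition 4 fails. By (3), there are $c>0$, points $z_j,w_j\in\mathbb D$ with $|z_j-w_j|\to0$, and functions $f_j$ of norm at most $1$ such that
$$\Big|\int_{z_j}^{w_j}f_j\,dg\Big|>3c.$$
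By dilation we may take $f_j\in A$. The points cannot accumulate in $\mathbb D$, so after a rotation and passage to a subsequence, $z_j,w_j\to1$.

The functions $F_j=T_gf_j$ are uniformly bounded. For fixed $\delta$, the function $1-\psi_\delta$ is analytic near $\overline{\mathbb D}$ and vanishes at $1$. Integration by parts therefore gives
$$\int_{z_j}^{w_j}(1-\psi_\delta)\,dF_j\to0 .$$
Start with $\delta_1=1$. Given $\delta_n$, choose $j$ with $|\int_{z_j}^{w_j}\psi_{\delta_n}f_j\,dg|>2c$. Since $\psi_\delta\to0$ locally uniformly as $\delta\downarrow0$, we can then choose $\delta_{n+1}<\delta_n$ so that
$$h_n=(\psi_{\delta_n}-\psi_{\delta_{n+1}})f_j\quad\text{satisfies}\quad\|T_gh_n\|_\infty>c.$$

By (4), sending the $n$th unit vector to $h_n$ defines a bounded operator $U:c_0\to A$. The operator $T_gU$ is not compact. Every weakly compact operator on $c_0$ is compact, because its adjoint maps into the Schur space $\ell^1$. Hence $T_g|_A$ is not weakly compact. ∎

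**Proof of Theorem A(c).** Put $\varepsilon_n=2^{-n}$, $\zeta_n=e^{i/n}$, and
$$g=\sum_{n\ge1}g_n,\qquad g_n(z)=\varepsilon_n(1-\bar\zeta_nz)^{\varepsilon_n+i}.$$
Then $g_n\in A$, $\|g_n\|_\infty\le C\varepsilon_n$, and $|g_n'(z)|\le C\varepsilon_n|z-\zeta_n|^{\varepsilon_n-1}$. The variation of $g_n$ on the radius ending at $\zeta$ is at most $C\min(1,\varepsilon_n/|\zeta-\zeta_n|)$. For each $\zeta$, we have $|\zeta-\zeta_n|\ge c/n^2$ with at most one exceptional $n$. Thus $g\in A\cap\mathrm{BRV}$. So $T_g$ is bounded, and it preserves $A$ because it maps polynomials into $A$.

Let $f_n=(1-\bar\zeta_nz)^{-i}$, so that $\|f_n\|_\infty\le e^{\pi/2}$. Let $J_n$ be the radial segment of length $2^{-1/\varepsilon_n}$ ending at $\zeta_n$. Then
$$\Big|\int_{J_n}f_n\,dg_n\Big|=\frac{|\varepsilon_n+i|}2,\qquad
\sum_{j\ne n}\Big|\int_{J_n}f_n\,dg_j\Big|\le C|J_n|\sum_j\varepsilon_jj^2\to0.$$
So the functions $T_gf_n$ are not equicontinuous on $\overline{\mathbb D}$. Condition 4 fails, and hence so does condition 3. ∎

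This answers the first question of [2]. It also corrects the last theorem of [2, §3] (arXiv version), which asserts weak compactness for $g\in A\cap\mathrm{BRV}$. That proof applies to $X=A$ a lemma requiring locally uniform limits of bounded sequences in $X$ to remain in $X$.

**Remark.** The second question of [2] also has a negative answer. For $1<p<\infty$, let
$$g'(z)=\sum_n\varepsilon_n^{2+1/p}(1+\varepsilon_n-\bar\zeta_nz)^{-3}.$$
The $n$th term contributes at most $C_p\min(1,\varepsilon_n^2|\zeta-\zeta_n|^{-3})$ to $\int_0^1(1-r)^{-1/p}|g'(r\zeta)|\,dr$. Hence $T_g:H^p\to H^\infty$ is bounded. Put $a_n=(1-\varepsilon_n)\zeta_n$ and $f_n=\big((1-|a_n|^2)/(1-\bar a_nz)^2\big)^{1/p}$. These unit vectors tend to $0$ locally uniformly, but $\|T_gf_n\|_\infty\ge\varepsilon_n|f_n(a_n)g'(a_n)|\ge c$ for large $n$. So $T_g$ is not compact.

## 4. The explicit test

Put $k(s)=1/(4\cosh(\pi s/2))$ and $b=b_\varphi=k*G$. The Fourier transform of $k$ is $1/(2\cosh\xi)$.

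**Proof of Theorem B(a).** The Poisson formula for $S$ and Fubini's theorem give
$$\int hG\,dx=\int\big(h(x+i)+h(x-i)\big)b(x)\,dx,\qquad h\in\mathcal E.$$
This is (1) with $\|\mu\|=2\|b\|_1$. The argument leading to (2) now applies. ∎

For the necessary conditions here and in Section 5, assume that $g$ is nonconstant, $g(0)=0$ and $N(g)\le1$. Then $\|g\|_\infty\le1$. Fix $\varphi$. By Theorem A(a) and Lemma 1, (1) holds with $\|\mu\|\le2$. The function
$$m(x)=\int_{\partial S}e^{-|x-\operatorname{Re}s|}\,d|\mu|(s)$$
satisfies
$$0<m\le2,\qquad\int m\,dx\le4,\qquad m(u)\le e^{|u-x|}m(x). \tag{5}$$

**Proof of Theorem B(b).** Put
$$k_\pm(s)=\tfrac12(1\mp is)k(s),\qquad b_\pm(w)=\int k_\pm(u-w)G(u)\,du .$$
Then $b=b_++b_-$. We estimate $b_+$; the case of $b_-$ is symmetric.

In $|\operatorname{Im}s|\le2$, the only singularity of $k_+$ is a simple pole at $i$, and $k_+=O(e^{-|s|})$ at infinity. Thus $b_+$ is analytic and bounded by $C$ for $|\operatorname{Im}w|\le1/2$. For $w=x+iy$ with $0<y\le1/2$, we have $k_+(\cdot-w)\in\mathcal E$. Hence
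$$b_+(w)=\int_{\partial S}k_+(s-w)\,d\mu(s),\qquad|b_+(x+iy)|\le Cm(x)/y. \tag{6}$$

Apply the three-lines theorem to $b_+(w)e^{-(w-x)^2}$ in $-1/2\le\operatorname{Im}w\le y$. Using (5) and (6), we get
$$|b_+(x)|\le C\big(m(x)/y\big)^{1/(1+2y)}.$$
Take $y=1/\Lambda(x)$, where $\Lambda=\log(20/m)>2$. It follows that
$$|b(x)|\le Cm(x)\Lambda(x). \tag{7}$$

Now let $y\downarrow0$ in (6). On $[n,n+1]$, the function $b_+$ is $O(m(n))$ plus a constant multiple of the boundary Cauchy integral of $\mu|_{[n-1,n+2]+i}$. This measure has mass at most $Cm(n)$. Kolmogorov's weak-type inequality gives
$$|\{x\in[n,n+1]:|b(x)|>\lambda\}|\le Cm(n)/\lambda .$$
Integrating this estimate in $\lambda$ from $m(n)$ up to the bound (7) yields
$$\int_n^{n+1}|b|\,dx\le Cm(n)\log\Lambda(n).$$
By (7), $|b|\le C\sqrt{m(n)}$ on this interval, so $\log\log(16+1/|b|)\ge c\log\Lambda(n)$ there. Summing over $n$ and using (5) completes the proof. ∎

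### Examples

Since $N$ is conformally invariant, we may construct symbols on $S$. For a trigonometric polynomial $P$ and $L\ge1$, define $g_{P,L}$ by
$$g_{P,L}'(s)=L^{-1}e^{-(s/L)^2}P(s).$$
Join two points of $S$ by moving vertically towards one edge, along that edge, and vertically back. This gives
$$N(g_{P,L})\le C\min_\pm\int_0^{2\pi}|P(x\pm i)|\,dx+\frac CL\sup_S|P|. \tag{8}$$

**Proof of Theorem B(c).** First take $g=\varepsilon(1-z)^{\varepsilon+i}$ on $\mathbb D$, with $0<\varepsilon<1$. Testing with $(1-z)^{-i}$ on $[0,1)$ gives $N(g)\ge e^{-\pi/2}$. A geodesic meets $\{|z-1|<r\}$ in length at most $2\pi r$, so $g$ has variation at most $C$ on every geodesic. Therefore $\|b_\varphi\|_1\le C$ and $\|b_\varphi\|_\infty\le C\varepsilon$ for all $\varphi$. Letting $\varepsilon\to0$ proves the first assertion.

Next let $K_n(x)=\sum_{|j|\le n}(1-\frac{|j|}{n+1})e^{ijx}$ be the Fejér kernel. Take $P(s)=K_n(s-i)$ and $L=e^{2n}$. Then (8) gives $N(g_{P,L})\le C$. For the geodesic $\mathbb R$,
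$$b(x)=L^{-1}e^{-(x/L)^2}(k*P)(x)+O(L^{-2}e^n).$$
Since $e^j/(2\cosh j)=1_{j\ge0}+O(e^{-2|j|})$,
$$(k*P)(x)=\sum_{j=0}^n\Big(1-\frac j{n+1}\Big)e^{ijx}+O(1).$$
By Hardy's inequality, the sum has $L^1(0,2\pi)$ norm at least $c\log n$. Thus, for large $n$,
$$\int_{-L}^L|b|\ge c\log n,\qquad\|b\|_\infty\le Cn/L .$$
The set where $|b|<1/L$ contributes at most $2$ to this integral. Elsewhere, $\log\log(16+1/|b|)\le C\log n$. Hence the integral in Theorem B(b) stays bounded below while $\|b\|_\infty\to0$. Dividing the symbols by a fixed constant proves the second assertion. ∎

## 5. Radial variation

We keep the normalization and the function $m$ of Section 4. Put $\gamma_t(x)=(2/\pi)^{1/4}e^{-(x-t)^2}$, so that $\int\gamma_t(x)^2\,dt=1$, and define
$$\alpha(t,\xi)=\int G(x)\gamma_t(x)e^{-i\xi x}\,dx .$$
Then
$$|\alpha(t,\xi)|\le C\min\big(m(t)e^{|\xi|},\ (1+|\xi|)e^{-|\xi|}\big). \tag{9}$$
The first bound follows from (1). For the second, integrate by parts and shift the contour to the edge where $|e^{-i\xi s}|=e^{-|\xi|}$.

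**Proof of Theorem C(a).** Let $J_j\subset\mathbb R$ be finitely many disjoint bounded intervals. Let $\chi=\sum a_j1_{J_j}$, where $\sum|a_j|^2\le1$. By $\ell^2$ duality, it suffices to prove $|\int\chi G|\le C$. Plancherel's theorem gives
$$\int\chi G\,dx=\frac1{2\pi}\iint\alpha(t,\xi)\beta(t,\xi)\,d\xi\,dt,\qquad\beta(t,\xi)=\int\chi\gamma_te^{i\xi x}\,dx .$$

For an interval $J$, put $e_J(t)=e^{-\operatorname{dist}(t,\partial J)}$. We claim that
$$\Big|\int_J\gamma_te^{i\xi x}dx\Big|\le C1_J(t)e^{-\xi^2/4}+Ce_J(t)\min\big(|J|,(1+|\xi|)^{-1}\big).$$
If $t\notin J$ or $|J|\le1$, this follows from the trivial estimate and one integration by parts. Otherwise, write the integral as the integral over $\mathbb R$ minus those over two half-lines, and treat the half-lines in the same way. Consequently
$$|\beta(t,\xi)|\le Ce^{-\xi^2/4}+\frac{CB(t)}{(1+|\xi|)^{1/2}},\qquad B=\sum_j|a_j|\min(|J_j|,1)^{1/2}e_{J_j}.$$

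Since $\min(|J|,1)e_J(t)\le e\int_Je^{-|t-x|}dx$, the Cauchy–Schwarz inequality gives $B^2\le2e\sum|a_j|^2e_{J_j}$. Hence $\int B^2\le C$.

For $\xi\ge0$ put $v=e^\xi(1+\xi)^{-1/2}$. Then $d\xi\le2\,dv/v$, and (9) gives
$$\int\frac{|\alpha(t,\xi)|}{(1+|\xi|)^{1/2}}\,d\xi\le C\int_0^\infty\min\Big(m(t)v,\frac1v\Big)\frac{dv}v\le C\sqrt{m(t)}.$$
Also $\int|\alpha(t,\xi)|e^{-\xi^2/4}d\xi\le Cm(t)$. Therefore
$$\Big|\int\chi G\Big|\le C\int m+C\int B\sqrt m\le C .\qquad∎$$

**Proof of Theorem C(b).** For $j\ge1$ put
$$f_j=\psi_{2^{1-j}}-\psi_{2^{-j}},\qquad h_j(\zeta)=\int_0^1f_j(r)\,\zeta g'(r\zeta)\,dr\quad(\zeta\in\mathbb T).$$
The integrals converge absolutely because $f_j(r)=O_j(1-r)$. Test $T_g$ on finite sums of the functions $f_j(\bar\zeta z)$ with unimodular coefficients. By (4), $\sum_j|h_j(\zeta)|\le\pi/2$.

For $n\ge1$ we have $\widehat h_j(n)=\kappa_j(n)\widehat g(n)$, where $\kappa_j(x)=x\int_0^1f_j(r)r^{x-1}dr$. Now $0\le f_j\le1$ on $[0,1]$, and $f_j\ge c$ when $2^{-j-1}\le1-r\le2^{-j}$. Hence $\kappa_j(x)\ge c$ and $|\kappa_j'(x)|\le2/x$ on $[2^{j-1},2^{j+1}]$.

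Let $W_j$ be the polynomial whose coefficients are given by the tent function supported on $[2^{j-1},2^{j+1}]$ with peak $1$ at $2^j$. Define the polynomial $V_j$ by $\widehat V_j=\widehat W_j/\kappa_j$. It has $O(2^j)$ bounded coefficients, whose successive differences are $O(2^{-j})$. Thus
$$\|V_j\|_1\le C\|V_j\|_2^{1/2}\|(1-z)V_j\|_2^{1/2}\le C.$$
Since $W_j*g=V_j*h_j$, it follows that $\sum_j\|W_j*g\|_1\le C$.

If $Q$ has spectrum in $[2^{j-1},2^{j+1}]$, Bernstein's inequality gives
$$\|Q'(r\,\cdot)\|_1\le2^{j+1}r^{2^{j-1}-1}\|Q\|_1,$$
so $\int_{\mathbb D}|Q'|\,dA\le C\|Q\|_1$. Apply this to each block of $g=\widehat g(1)z+\sum_jW_j*g$. ∎

**Proof of Theorem C(c).** We use Cartwright's theorem [6, Chapter 2]: if $h=\sum a_nz^n$ is at most $p$-valent in $\mathbb D$, then
$$|h(z)|\le C_p(1-|z|)^{-2p}\max_{n\le p}|a_n|.$$
Fix $\rho>0$ so small that the discs $\{|s-x|<4\rho\}$, $x\in\mathbb R$, lie in hyperbolic discs of $S$ of radius $1$. Put $M(x)=\max_{|s-x|\le\rho}|G(s)|>0$. Apply Cartwright's theorem to $g\circ\varphi-g(\varphi(x))$ on these discs. With Cauchy's estimates, it gives $D=D(p)\ge1$ such that $|G|\le DM(x)$ on $|s-x|\le2\rho$.

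Iterating this estimate, each function $H(s)=G(t+s)/M(t)$ satisfies
$$|H(s)|\le D^{2+|\operatorname{Re}s|/\rho}\quad(|\operatorname{Im}s|<2\rho),\qquad\max_{|s|\le\rho}|H|=1 .$$
The analytic functions with these two properties form a compact family for locally uniform convergence. On this family the functional
$$H\mapsto\max_{|\xi|\le1}\Big|\int H\gamma_0e^{-i\xi x}dx\Big|$$
is continuous by dominated convergence. It is positive because the Fourier transform of $H\gamma_0$ is entire and not identically zero. It therefore has a positive lower bound depending only on $p$. By (9), $M(t)\le C_pm(t)$. Hence $\int_{\mathbb R}|G|\le C_p$. ∎

**Proof of Theorem C(d).** Put $L_n=e^{2n}$ and
$$G_n(s)=e^{-n}e^{-(s/L_n)^2}\sin ns .$$
Applying (8) separately to $P=e^ne^{ins}$ and $P=e^ne^{-ins}$ shows that the primitive of $G_n$ has $N\le C$. Define
$$g'(s)=\sum_nn^{-2}G_n(s-x_n).$$
Choose $x_n\in2\pi\mathbb N$ increasing so rapidly that, on the rectangle $\{s\in S:|\operatorname{Re}s-x_n|\le L_n\}$, all terms except the $n$th have total modulus at most $1/L_n$. Then $N(g)<\infty$.

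Since $|\sin n(x+iy)|\ge|\sin nx|$, every path crossing this rectangle has
$$\int|g'||ds|\ge cn^{-2}e^n-2 .$$
So the diameter is infinite. For large $n$, the rectangle also contains at least $L_n$ real intervals between consecutive zeros of $\sin nx$. On each of them the increment of $g$ has modulus at least $cn^{-3}e^{-n}$. Finally, $L_n(n^{-3}e^{-n})^p\to\infty$ when $p<2$. ∎

## 6. Plane sets: proof of Theorem D

The notation in this section is independent of the preceding ones.

Call a connected finite union of closed segments and closed filled rectangles a *network*. For a network $X$, put
$$\rho_X(z,w)=\sup\{|F(z)-F(w)|:\ F\in D^1(X),\ |F'|\le1\}.$$
Each competing $F$ is $1$-Lipschitz on every constituent segment and rectangle, and is analytic inside the rectangles. In particular, $\rho_X$ is bounded. Both $\rho_X$ and $d_X$ scale under similarities, including reflections (use $\overline{F(\bar z)}$).

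Let $Q_\varepsilon$ be the rhombus $\{x+iy:\ |y|\le\varepsilon\min(x,1-x)\}$. Call a pair $(\alpha,\lambda)$ of positive numbers *attainable* if, for every $\varepsilon>0$, some network $X$ satisfies
$$0,1\in X\subset Q_\varepsilon,\qquad\rho_X(0,1)\le\alpha+\varepsilon,\qquad d_X(0,1)\ge\lambda-\varepsilon. \tag{10}$$
The attainable pairs form a closed subset of $(0,\infty)^2$, and $(1,1)$ is attainable.

The idea is to force every path to cross thin zigzag layers. Crossing a layer of thickness $t$ costs length $t$. By Cauchy's theorem, however, the *average* increment of an analytic function across the layer is controlled by its values at the two ends of the layer. It is much smaller than $t$ if the zigzag is tightly folded and its ends are joined by a short path.

**Lemma 2.** Let $0<t<\sigma<1$ and $q=(1-2t\sigma+t^2)^{1/2}$. If $(\alpha,\lambda)$ is attainable, then so is
$$(\alpha',\lambda')=(q\alpha+t\sigma+2t^2,\ q\lambda+t).$$

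*Proof.* **Step 1: one band.** Put $\tau=\sqrt{1-\sigma^2}+i\sigma$ and
$$R=\{\tau(s+ir):\ 0\le s\le1,\ 0\le r\le t\}.$$
This rectangle lies in $|x|<1$ and in the band $0\le y\le H$, where
$$H=\sigma+t\sqrt{1-\sigma^2}\le\sigma+t<2 .$$
It meets the edges of the band only at its corners $0$ and $\tau(1+it)$.

Fix a large integer $M$. Take the rectangles $R+k$, $1\le k\le M$, and the two vertical *bars* $\{0\}\times[0,H]$ and $\{M+1\}\times[0,H]$. With $s_j=(j-\frac12)/M$, $1\le j\le M$, call $k+\tau(s_j+it)$ the $j$th *entry* of $R+k$, and $k+\tau s_j$ its $j$th *exit*.

Add the following segments, called *wires*:

- For $k<M$, join the $j$th exit of $R+k$ to the $j$th entry of $R+k+1$. These wires have length $|1+it\tau|=q$.
- Join the entries of $R+1$ horizontally to the left bar, and the exits of $R+M$ horizontally to the right bar. These wires have length less than $2$.

The linear function $-\operatorname{Im}(\bar\tau z)$ maps $R+k$ onto $[k\sigma-t,k\sigma]$. It takes the smaller endpoint value at entries and the larger one at exits, and it increases strictly along every wire from left to right. Since $t<\sigma$, the rectangles are disjoint, and wires in different gaps are disjoint. Wires in the same gap lie on distinct parallel lines. Each wire meets the rectangles and bars only at its endpoints, and does so transversally.

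Consequently, for small enough $\varepsilon\le1/M$, the copies of $Q_\varepsilon$ having the wires as long diagonals are pairwise disjoint. They lie in $[0,M+1]\times(0,H)$ and meet the rectangles and bars only at their tips. Choose $X$ satisfying (10) for this $\varepsilon$, and replace each wire by the corresponding similar copy of $X$. Call the resulting network $B$, and put $E=\sup\rho_B$.

**Step 2: a block.** Choose an integer $n\ge ME$. Stack $n$ copies of $B$, each the reflection of the preceding one in the top edge of its band. Call the union $Y$.

The bars join to form two vertical bars of height $nH$. For each $k$, the copies of $R+k$ form a zigzag $Z_k$ of rectangles touching at corners. The sets $Z_k$ are pairwise disjoint.

**Step 3: paths in a block.** A path in $Y$ between the two bars must pass through every $Z_k$ from an entry to an exit. It must also traverse a copy of $X$ between each two consecutive zigzags. Folding all bands onto the first is a $1$-Lipschitz map, so every entry of $Z_k$ is at distance at least $t$ from every exit of $Z_k$. The path therefore has length at least
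$$(M-1)\big(q(\lambda-\varepsilon)+t\big)\ge(M-1)\lambda'-1. \tag{11}$$

**Step 4: analytic functions on a block.** Let $F\in D^1(Y)$ with $|F'|\le1$. On a rectangle of $Z_k$, write $\Phi(s,r)$ for $F$ in the coordinates inherited from $R$. On a translate of $R$, Cauchy's theorem gives
$$\int_0^1\big(\Phi(s,0)-\Phi(s,t)\big)\,ds=-i\int_0^t\big(\Phi(1,r)-\Phi(0,r)\big)\,dr .$$
Replacing $\Phi(1,r)$ by $\Phi(1,t)$ and $\Phi(0,r)$ by $\Phi(0,0)$ changes the right side by at most $t^2$. Thus, if $z^+$ and $z^-$ are the highest and lowest corners of the rectangle,
$$\Big|\int_0^1\big(\Phi(s,0)-\Phi(s,t)\big)\,ds+it\big(F(z^+)-F(z^-)\big)\Big|\le t^2. \tag{12}$$
On a reflected rectangle, the factor $-i$ becomes $+i$, and the corners $(0,0)$ and $(1,t)$ exchange the roles of lowest and highest. So (12) holds there too, *with the same sign*.

Average (12) over the $n$ rectangles of $Z_k$. The corner values telescope, leaving the difference of $F$ at the top and bottom of $Z_k$. This difference has modulus at most $nH+2E$, as we see by passing through the top band, along the left bar, and through the bottom band.

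Replacing the integrals in $s$ by averages over the points $s_j$ costs at most $1/M$. Hence the mean of $F$ over the exits of $Z_k$ differs from its mean over the entries by at most
$$\frac tn(nH+2E)+t^2+\frac1M\le t\sigma+2t^2+\frac3M .$$

The copies of $X$ match the exits of $Z_k$ bijectively with the entries of $Z_{k+1}$. So the corresponding means differ by at most $q(\alpha+\varepsilon)$. The arclength mean of $F$ over either bar differs from the mean over the adjacent entries or exits by at most $2(\alpha+\varepsilon)+H$.

Adding these estimates, the means of $F$ over the two bars differ by at most
$$M\alpha'+4\alpha+12. \tag{13}$$

**Step 5: a thin chain.** Let $\eta>0$. Place $J$ translates of $Y$ side by side, with consecutive copies sharing a bar. At the two lower outer corners attach outward horizontal segments of length $W=nH/\eta$. The two free tips are at distance $D=J(M+1)+2W$. Rescale the union so that these tips become $0$ and $1$.

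The resulting network $X'$ lies in $Q_\eta$. By (11) and (13),
$$d_{X'}(0,1)\ge\frac{J\big((M-1)\lambda'-1\big)}D,\qquad
\rho_{X'}(0,1)\le\frac{J(M\alpha'+4\alpha+12)+2W+2nH}D .$$
Choose first $M$ and then $J$ sufficiently large. Then $d_{X'}(0,1)\ge\lambda'-\eta$ and $\rho_{X'}(0,1)\le\alpha'+\eta$. ∎

**Proposition 3.** For every $\lambda>0$ there is a network $X$ with $0,1\in X\subset Q_1$ such that
$$d_X(0,1)\ge\lambda,\qquad\rho_X(0,z)\le2\quad(z\in X).$$

*Proof.* Iterate Lemma 2 starting from $(1,1)$. Since $q<1$, the iterates converge to
$$\Big(\frac{t\sigma+2t^2}{1-q},\ \frac t{1-q}\Big),$$
which is therefore attainable. As $t\downarrow0$ we have $1-q=t\sigma+O(t^2)$. Hence $(1,1/\sigma)$ is attainable for every $\sigma\in(0,1)$.

Choose a network $X_0\subset Q_1$ with $\rho_{X_0}(0,1)\le3/2$ and $d_{X_0}(0,1)\ge\lambda$. Let $X$ consist of $j$ copies of $X_0$, scaled by $1/j$ and placed end to end along $[0,1]$. Then $d_X(0,1)\ge\lambda$, and $\rho_X(0,z)\le\frac32+j^{-1}\sup\rho_{X_0}\le2$ for large $j$. ∎

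**Proof of Theorem D(b).** Let $X_n$ be given by Proposition 3 with $\lambda=2^n$. Put
$$K_n=2^{-n}(1+X_n),\qquad K=\{0\}\cup\bigcup_{n\ge1}K_n .$$
The set $K$ is compact and connected. Its intersection with the strip $\Sigma_n=\{2^{-n}\le x\le2^{1-n}\}$ is $K_n$, and every path in $K_n$ crossing this strip has length at least $1$. So no rectifiable path in $K$ joins $0$ to another point.

If $F\in D^1(K_n)$ and $|F'|\le1$, then
$$|F(z)-F(2^{-n})|\le2^{1-n},\qquad z\in K_n. \tag{14}$$
Since $2^{-n}\in K_{n+1}$, summing (14) gives
$$|F(z)-F(0)|\le4|z|\sup_K|F'|,\qquad F\in D^1(K),\ z\in K.$$
Near any other point $z_0$, the set $K$ is a finite union of convex sets containing $z_0$. Thus every $z_0\in K$ has a constant $C_{z_0}$ such that
$$|F(z)-F(z_0)|\le C_{z_0}|z-z_0|\,\|F\|_{D^1(K)},\qquad z\in K. \tag{15}$$

This is the standard criterion for completeness (see [3]); we recall the argument. If $(F_j)$ is Cauchy in $D^1(K)$, then $F_j\to F$ and $F_j'\to f$ uniformly, for some continuous $F$ and $f$. By (15), the difference quotients of $F_j$ at $z_0$ converge uniformly on $K\setminus\{z_0\}$. Hence $F'(z_0)=f(z_0)$. So $F_j\to F$ in $D^1(K)$. ∎

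**Proof of Theorem D(a).** For each $n$ there is $\eta_n>0$ such that every path in $\Sigma_n$ that joins its two sides and stays within distance $\eta_n$ of $K$ has length at least $1/2$. Otherwise the Arzelà–Ascoli theorem would give a crossing in $K_n$ of length at most $1/2$.

Choose $0<\delta_n\le2^{-n-1}$ with $\delta_n\le\eta_j$ whenever $|j-n|\le1$. Put
$$\Omega=\bigcup_{n\ge1}\{z:\operatorname{dist}(z,K_n)<\delta_n\}.$$
This is a bounded domain. The $n$th set in the union meets $\Sigma_j$ only if $|j-n|\le1$. Thus crossing any $\Sigma_j$ within $\Omega$ costs length at least $1/2$, and $d_\Omega(1,2^{-n})\ge n/2$.

Let $F$ be analytic in $\Omega$ with $|F'|\le1$. By (14), its values at any two points of $\bigcup K_n$ differ by at most $3$. Every point of $\Omega$ is joined to $\bigcup K_n$ by a segment in $\Omega$ of length less than $1/4$. Therefore $|F(z)-F(w)|\le4$ throughout $\Omega$. ∎
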